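# Node Density – Outage Probability Tradeoff under Arbitrary Fading and Any Number of Cancelled Interferers

Claude

*Autonomous unpublished manuscript*

*Abstract*—The outage probability of a receiver in a Poisson network is studied when its $(k-1)$ nearest interferers are cancelled. For fixed $k$ and under a tail condition on the fading, Mordachev and Loyka approximated the total interference by that of the nearest remaining node. Both restrictions are removed here. For every fading distribution, the outage probability is shown to equal the mean number of uncancelled nodes exceeding the threshold, up to a relative error that is uniform in the distribution. In a homogeneous network, this error is $O(2^{k\delta}\epsilon^{1/k})$ whenever the latter quantity is small, where $\epsilon$ is the outage probability and $\delta$ is the dimension divided by the path loss exponent. This order is optimal for the single-interferer approximation. A necessary and sufficient condition for dominance of the nearest node is given. The largest admissible node density is then found within a factor $1+o(1)$, uniformly in $k$ and in the fading distribution, whenever $\epsilon^{1/k}\to0$. In the rest of the low outage region, it is found within constant factors for every fading distribution, and within a factor $1+o(1)$ for the standard fading models.

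## I. INTRODUCTION

An outage constraint limits the density of a wireless network, and cancelling nearby interferers relaxes this limit. The gain is hard to evaluate because the residual interference is an infinite sum of dependent heavy-tailed terms.

Mordachev and Loyka [1] reduce this sum to one term. Let $(k-1)$ nearest nodes of a Poisson network in $m$ dimensions be cancelled, let $\nu$ be the path loss exponent, and set $\delta=m/\nu$. Their most general result [1, Theorem 4] assumes that the fading power gain $g$ satisfies

$$x^{k\delta}\Pr\{g>x\}\to0,\quad x\to\infty. \tag{1}$$

It asserts that, for fixed $k$ and interference threshold $D\to\infty$,

$$\mathcal P_{out}\sim\Pr\{P_k>D\}\sim M_{k\delta}\overline N^k/k!, \tag{2}$$

where $P_k$ is the power of the $k$-th nearest node, $M_a=Eg^a$, and $\overline N$ is the mean number of nodes whose unfaded power exceeds $D$.

Wen et al. [2] carry out a related analysis for networks with an exclusion region. Haenggi and Ganti [3] and Guo et al. [4] treat $k=1$ for general stationary node processes. Huang et al. [5] cancel the strongest interferers under Rayleigh fading. They show that the density admissible at outage probability $\epsilon$ has order $\epsilon^{1/k}$ for fixed $k$, and order $k^{1-\delta}$ for fixed $\epsilon$. Jindal et al. [6] and Vaze and Heath [7] bound this density when the nearest interferers are cancelled.

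In probability theory, the residual interference is the remainder of a LePage series [8], and the second relation in (2) is a case of Breiman's lemma. Sufficient conditions for such relations, for products and for randomly weighted sums, are given in [9]–[11]. Ipsen et al. [12] obtain limit distributions when the number of removed terms grows.

These studies either fix $k$, or give orders of magnitude or typical fluctuations. They do not say how accurate (2) is as $k$ grows, or what replaces it when it fails.

We first show that the *strongest* uncancelled node dominates the outage probability with no condition on the fading, and we find the optimal error of this approximation (Theorem 1). We then characterize the fading distributions for which the *nearest* node dominates (Theorem 2). This also corrects (2), since (1) does not imply $M_{k\delta}<\infty$.

Without fading, a single node dominates only if $\epsilon$ is below about $2^{-\delta k^2}$. Our main result, Theorem 3, gives the asymptotically exact tradeoff in the much larger region $\epsilon^{1/k}\to0$, with no assumption on the fading. Theorem 4 treats the rest of the low outage region.

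Section II describes the model. Section III deals with the outage probability and Section IV with the tradeoff. The longer proofs are in the appendices.

## II. NETWORK AND SYSTEM MODEL

The nodes form a Poisson process in $\mathbb R^m$ with density $\rho$, which may depend on position. Their distances to the receiver are $r_1<r_2<\dots$. The normalized received powers are $P_i=g_ir_i^{-\nu}$, where the gains $g_i\ge0$ are i.i.d. copies of $g\not\equiv0$, independent of the positions. We put $P_i=0$ if there are fewer than $i$ nodes. As in [1], the required signal does not fade. Define

$$I=\sum_{i\ge k}P_i,\qquad P_*=\max_{i\ge k}P_i,\qquad \mathcal P_{out}=\Pr\{I>D\}. \tag{3}$$

Let $\overline N=\overline N(D)$ be the mean number of nodes within distance $D^{-1/\nu}$. We assume

$$\overline N(zD)\le z^{-\delta}\,\overline N(D),\qquad 0<z\le1. \tag{4}$$

This holds for any density that does not increase along rays from the receiver, including the uniform density in a ball used in [1].

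We also assume that $\sum_iP_i<\infty$ almost surely. This is automatic in a finite network. In a *homogeneous* network, where $\rho$ is constant in the whole space, it means $\delta<1$ and $M_\delta<\infty$.

Let $\Gamma_1<\Gamma_2<\dots$ be the points of a unit-rate Poisson process on $(0,\infty)$, and let $G_k(t)=\Pr\{\Gamma_k\le t\}$, $G_0=1$. Put $\psi_k(t)=\sum_{i\ge k}G_i(t)=\int_0^tG_{k-1}(u)\,du$. The gamma integral shows that $G_j(t)/t^j$ is non-increasing. Hence $\psi_k(t)/t^k$ is non-increasing, and

$$e^{-t}t^k/k!\le G_k(t)\le\psi_k(t)\le t^k/k!. \tag{5}$$

The mean number of uncancelled nodes whose power exceeds $D$ is

$$\Lambda_k(D)=\sum_{i\ge k}\Pr\{P_i>D\}=E\,\psi_k\big(\overline N(D/g)\big). \tag{6}$$

By (4),

$$\Lambda_k(zD)\le z^{-k\delta}\Lambda_k(D),\qquad 0<z\le1. \tag{7}$$

We also need

$$b(D)=E\sum_{i\ge1}\min(P_i/D,1)=\int_0^1\Lambda_1(zD)\,dz. \tag{8}$$

Since the total power is finite, Campbell's theorem [13] gives $b(D)<\infty$. Thus $b(D)\to0$ as $D\to\infty$.

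We write $\|X\|_q=(EX^q)^{1/q}$. In Theorem 1 and its proof, $c$ and $C$ are positive constants depending only on $\delta$.

## III. OUTAGE PROBABILITY UNDER ARBITRARY FADING

### A. The strongest interferer

*Theorem 1:* Let $k\ge1$ and the fading distribution be arbitrary.

(a) If $\Delta=2^{k\delta}b(D)/k\le c$, then

$$(1-C\Delta)\Lambda_k(D)\le\Pr\{P_*>D\}\le\mathcal P_{out}\le(1+C\Delta)\Lambda_k(D). \tag{9}$$

(b) If $\delta<1$, the same statement holds with $\Delta=2^{k\delta}\mathcal P_{out}^{1/k}$.

(c) In a homogeneous network without fading ($g=1$), whenever $\mathcal P_{out}\le1/2$,

$$\frac{\mathcal P_{out}}{\Pr\{P_*>D\}}\ge1+c\min\big(1,\,2^{k\delta}\mathcal P_{out}^{1/k}\big). \tag{10}$$

*Proof:* see Appendix 1.

For fixed $k$, it follows that $\mathcal P_{out}\sim\Lambda_k(D)$ under any fading.

Without fading, $P_*=P_k$. Parts (b) and (c) then give the exact range of [1, Theorem 2] in a homogeneous network. Along any sequence with $\mathcal P_{out}\to0$, the total and the nearest interference give asymptotically equal outage probabilities if and only if $2^{k\delta}\mathcal P_{out}^{1/k}\to0$. The factor $2^{k\delta}$ comes from two nodes that each supply half of the threshold.

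### B. The nearest interferer

*Theorem 2:* Let $k$ be fixed, and let the density be uniform in the whole space or in a ball centered at the receiver. Put $M(D)=E\min(g,D)^{k\delta}$. Then $\mathcal P_{out}\sim\Pr\{P_k>D\}$ as $D\to\infty$ if and only if

$$D^{k\delta}\Pr\{g>D\}=o(M(D)). \tag{11}$$

In this case,

$$\mathcal P_{out}\sim M(D)\,\overline N^k/k!. \tag{12}$$

*Proof:* Let $N_0\le\infty$ be the mean total number of nodes. For large $D$, $w=1/\overline N$ is proportional to $D^\delta$. Put

$$W=g^\delta,\quad F(w)=\Pr\{W>w\},\quad U(w)=E\min(W,w)^k,\quad \xi=\min(W/w,N_0).$$

Then (11) reads $w^kF(w)=o(U(w))$. Also, $\Pr\{P_k>D\}=EG_k(\xi)$, and Theorem 1 gives

$$\mathcal P_{out}\sim E\psi_k(\xi)=EG_k(\xi)+E\psi_{k+1}(\xi).$$

Necessity follows from $EG_k(\xi)\le w^{-k}U(w)$ and $E\psi_{k+1}(\xi)\ge\psi_{k+1}(\min(1,N_0))F(w)$.

Conversely, (11) gives $wU'(w)=o(U(w))$, so $U$ is slowly varying. For every $0<\eta<N_0$, (5) and $\psi_k'\le1$ give

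$$e^{-\eta}\frac{U(\eta w)}{k!\,w^k}\le EG_k(\xi)\le E\psi_k(\xi)\le\frac{U(w)}{k!\,w^k}+E(\xi-1)^+.$$

The last term is $o(w^{-k}U(w))$ in each of the possible cases:

- If $N_0<\infty$, it is at most $N_0F(w)$.
- If $N_0=\infty$ and $k=1$, it equals $E(W-w)^+/w=o(1/w)$.
- If $N_0=\infty$ and $k\ge2$, it equals $\int_1^\infty F(wv)\,dv$. Apply (11) together with $U(wv)\le v^{1/2}U(w)$, which holds for large $w$ and all $v\ge1$.

Letting $\eta\to0$ and using $U(w)\sim M(D)$ completes the proof. ∎

When $M_{k\delta}<\infty$, (12) reduces to (2). Three examples show what happens otherwise.

- The tail $x^{-k\delta}/\ln x$ satisfies (1), but the constant in (2) must be replaced by $k\delta\ln\ln D$.
- The tail $x^{-k\delta}$ violates (1), yet the nearest node dominates.
- For the tail $x^{-\alpha}$ with $\delta<\alpha<k\delta$, dominance fails. In a homogeneous network, (6) gives $\mathcal P_{out}/\Pr\{P_k>D\}\to(k-1)\delta/(\alpha-\delta)>1$.

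## IV. OUTAGE PROBABILITY – NODE DENSITY TRADEOFF

From now on the network is homogeneous, and $\beta=1/\delta>1$. Let $c_m$ be the volume of the unit ball. Since $I$ scales as $\rho^\beta$, it suffices to study $c_m\rho=1$, for which $P_i=g_i\Gamma_i^{-\beta}$.

At this density, let $p(x)=\Pr\{I>x\}$, which is continuous, and let $Q$ be the smallest solution of $p(Q)=\epsilon$. At a general density, $\mathcal P_{out}\le\epsilon$ is equivalent to

$$\overline N=c_m\rho D^{-\delta}\le\overline N_\epsilon:=Q^{-\delta}. \tag{13}$$

Finding the tradeoff therefore means finding $Q$. We use the parameters

$$L=\frac1k\ln\frac1\epsilon,\qquad \tau=(k!\,\epsilon)^{1/k},$$

which satisfy $ke^{-L-1}\le\tau\le ke^{-L}$. Every sequence of pairs $(k,\epsilon)$ with $\epsilon\to0$ has a subsequence in one of the three cases below.

### A. Bounded number of cancelled interferers

Let $Q_1$ be the unique solution of

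$$\Lambda_k(Q_1)=E\psi_k\big((g/Q_1)^\delta\big)=\epsilon.$$

Convexity of $\psi_k$ gives

$$\Lambda_k(sx)\le s^{-\delta}\Lambda_k(x),\qquad s\ge1. \tag{14}$$

By Theorem 1(b), whenever $2^{k\delta}\epsilon^{1/k}\to0$, and in particular for bounded $k$,

$$Q=\big(1+O(2^{k\delta}\epsilon^{1/k})\big)Q_1 \tag{15}$$

uniformly in the fading distribution.

### B. Many cancelled interferers, $\epsilon^{1/k}\to0$

Several nodes may now cause an outage jointly. Let $\{v_j\}$ be a Poisson process of rate $t$ on $(1,\infty)$, and let $g,g_j'$ be independent gains. Put $S_t=\sum_jg_j'v_j^{-\beta}$ and

$$X_t=g+S_t,\qquad X_t^{[y]}=\min(g,y)+\sum_j\min(g_j'v_j^{-\beta},y). \tag{16}$$

We regard $S_t$ as a subordinator in $t$. Given $\Gamma_k=t$, the uncancelled powers are distributed as the terms of $t^{-\beta}X_t$. Representations of this kind are standard for trimmed subordinators [12].

*Theorem 3:* Let $k\to\infty$ and $\epsilon^{1/k}\to0$. Put $q=\lceil k\delta\rceil$, $V=\min(k,L)$ and $y=V\tau^\beta Q_1$. Then, uniformly over all fading distributions,

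$$Q\sim\max(Q_1,Q_2),\qquad Q_2=\tau^{-\beta}\big\|X_\tau^{[y]}\big\|_q. \tag{17}$$

*Proof:* see Appendix 2.

The moment in (17) is explicit. It is $q!$ times the coefficient of $\theta^q$ in

$$Ee^{\theta\min(g,y)}\exp\Big\{\tau\int_1^\infty\big(Ee^{\theta\min(gv^{-\beta},y)}-1\big)dv\Big\}.$$

For comparison, (2) predicts $Q\approx\tau^{-\beta}\|g\|_{k\delta}$. In $Q_2$, the gain of the nearest node is replaced by the combined gain of that node and the nodes behind it.

*Corollary 1:* Let $\epsilon^{1/k}\to0$, with $k$ arbitrary.

(a) Without fading,

$$\overline N_\epsilon\sim(k!\,\epsilon)^{1/k}\min_{j=0,1,2,\dots}(1+j)^{-\delta}\epsilon^{-j/k^2}. \tag{18}$$

(b) Suppose that $-\ln\Pr\{g>x\}\sim\theta_0x$ for some $\theta_0>0$, as for Rayleigh, Rice and Nakagami fading. Then $\overline N_\epsilon\sim(k!\,\epsilon/M_{k\delta})^{1/k}$.

*Proof:* see Appendix 3.

The term $j$ in (18) describes $j+1$ uncancelled nodes at almost the same distance. The tradeoff of [1] is the term $j=0$, which is the smallest one exactly when $\epsilon\le2^{-\delta k^2}$. For $1\ll L\ll k$, the admissible density is asymptotically only a fraction $(eL/(k\delta))^\delta$ of that term. Under Rayleigh fading, by contrast, the density predicted by (2) remains correct in the whole region $\epsilon^{1/k}\to0$.

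### C. Many cancelled interferers, $\epsilon^{1/k}$ bounded away from zero

Let $H(x)=-\ln\Pr\{g>x\}$ and $\mu=ES_1=M_1/(\beta-1)$. Define

$$\Psi^*(s)=\sup_{\theta\ge0}\Big\{\theta s-\int_1^\infty\big(Ee^{\theta gv^{-\beta}}-1\big)dv\Big\},$$

$$J(z)=\min_{0<u\le1}\big\{u-1-\ln u+u\Psi^*(zu^{\beta-1})\big\}. \tag{19}$$

*Theorem 4:* Let $\epsilon\to0$ with $L$ bounded, so that $k\to\infty$.

(a) For every fading distribution, with $y=k^\beta Q_1$,

$$Q=\Theta\Big(k^{-\beta}\big\|X_k^{[y]}\big\|_{\ln(1/\epsilon)}\Big). \tag{20}$$

The constants depend only on $\delta$ and on the bound for $L$.

(b) Fix a distribution with $Ee^{\theta g}<\infty$ for some $\theta>0$. Then $J$ is an increasing bijection from $[\mu,\infty)$ to $[0,\infty)$, and

$$Q\sim k^{1-\beta}J^{-1}(L). \tag{21}$$

(c) Fix a distribution for which $H$ is regularly varying with index $\kappa\in[0,1)$ and $H(x)/\ln x\to\alpha\in(1,\infty]$. Then

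$$Q\sim Q_1+\mu k^{1-\beta}. \tag{22}$$

Moreover, (22) holds as $\epsilon\to0$ uniformly in $k\ge1$, with no restriction on $L$.

*Proof:* see Appendix 4.

Part (b) covers no fading and Rayleigh, Rice and Nakagami fading. Part (c) covers log-normal fading, composite Rayleigh-log-normal fading, and Pareto fading of finite mean. Every Weibull distribution falls under one of the two.

## V. CONCLUSION

The single-interferer approximation of [1] has been extended to all fading distributions, its range of validity has been determined, and the tradeoff has been found beyond that range.

- For fixed $k$, the strongest uncancelled node always dominates. The nearest one dominates exactly under (11).
- When $\epsilon^{1/k}\to0$, (15) and (17) give the asymptotically exact density for every fading distribution.
- For all fading models named in [1], (21) and (22) complete this to an asymptotically exact tradeoff as $\epsilon\to0$, however $k$ varies.

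One case is settled only within constant factors, by (20). It is the case where $\epsilon^{1/k}$ stays away from zero and the fading is heavy-tailed but outside the class of Theorem 4(c).

## VI. APPENDIX 1

*Proof of Theorem 1(a):* Measure powers in units of $D$, so that $D=1$. Put $a=k\delta$ and $b=b(1)$. The positive powers of all nodes form a Poisson process whose mean measure has the continuous tail $\Lambda_1$. By (8), $\Lambda_1(z)\le b/z$ for $z\le1$.

Condition on $r_{k-1}$, where $r_0=0$. The uncancelled powers then form a Poisson process with a smaller mean measure $\omega$, and $E\omega(y,\infty)=\Lambda_k(y)$. Since $\omega(1,\infty)\le b\le C\Delta$, the first inequality in (9) follows from

$$\Pr\{P_*>1\}=E\big(1-e^{-\omega(1,\infty)}\big)\ge(1-b/2)\Lambda_k(1).$$

For the upper bound, let $\Sigma_y$ be the sum of all powers, cancelled or not, that do not exceed $y$. Put $f(y)=\Pr\{y+\Sigma_y>1\}$. The Mecke formula [13], applied conditionally to the largest uncancelled power, gives $\mathcal P_{out}\le\int f\,d(E\omega)$.

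The function $f$ is non-decreasing and equals 1 for $y>1$. For $0<u<1$, the set $\{f>u\}$ is therefore a half-line starting at or below 1. Applying (7) to these sets and integrating over $u$,

$$\frac{\mathcal P_{out}}{\Lambda_k(1)}\le1+\int_0^1ay^{-a-1}f(y)\,dy. \tag{23}$$

For $y\le1$, we have $E\Sigma_y\le b$ and $\ln Ee^{\theta\Sigma_y}\le b(e^{\theta y}-1)/y$. The Chernoff bound gives

$$\Pr\{\Sigma_y>s\}\le(eb/s)^{s/y}. \tag{24}$$

Since $b\le ck2^{-a}$ and $\ln2>0.6$, a small $c$ ensures that $5b\le e^{-0.6a}$ and $\sqrt b\le0.2$. We split the integral in (23) into three parts.

*The range $y\ge0.6$.* Here $f(y)\le\Pr\{\Sigma_1>1-y\}$, whose integral is at most $b$. This part is at most $a\,0.6^{-a-1}b\le C\Delta$.

*The range $y\le0.4$.* Put $r=1/y-1$. Then $f(y)\le(5b)^r$ by (24), and $(1+r)^a\le2^ae^{a(r-1)/2}$. This part is at most

$$5b\,2^a\int_{1.5}^\infty ae^{-0.1a(r-1)}dr=50b\,2^ae^{-0.05a}\le C\Delta.$$

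*The range $0.4<y<0.6$.* If $\Sigma_y>1-y$, then, according to the size of its largest term, one of three events occurs.

1. Some power lies in $(1-y-\sqrt b,\,y]$. For $0.2\le u\le v\le1$, (7) gives $\Lambda_1(u)-\Lambda_1(v)\le\delta\Lambda_1(u)\ln(v/u)\le Cb(v-u)$. So this event has probability at most $Cb(2y-1+\sqrt b)^+$.
2. Some power lies in $(0.2,1]$, and the other terms of $\Sigma_1$ add up to more than $\sqrt b$. By the Mecke formula and Markov's inequality, this has probability at most $5b^{3/2}$.
3. $\Sigma_{0.2}>0.4$. By (24), this has probability at most $Cb^2$.

Thus $f(y)\le Cb(2y-1)^++Cb^{3/2}$. With $y=e^s/2$, the first term contributes at most

$$Cb\,2^a\int_0^\infty ase^{-as}ds=Cb\,2^a/a.$$

The second contributes at most $Cb^{3/2}\,2.5^a\le Cb\sqrt k\,(2.5/\sqrt2)^a$. Both are at most $C\Delta$, because $2.5/\sqrt2<2$. This proves (9).

*Proof of (b):* If $k$ powers exceed $D$, at least one of them is uncancelled. Hence $\mathcal P_{out}\ge G_k(\Lambda_1(D))$, and (5) gives

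$$\min(\Lambda_1(D),1)\le ek\,\mathcal P_{out}^{1/k}.$$

The right side is below 1 when $2^{k\delta}\mathcal P_{out}^{1/k}$ is small. By (7) and (8), $b(D)\le\Lambda_1(D)/(1-\delta)\le Ck\,\mathcal P_{out}^{1/k}$, so (a) applies.

*Proof of (c):* Here $\Pr\{P_*>D\}=G_k(\overline N)$, and

$$\mathcal P_{out}-G_k(\overline N)\ge\Pr\{\Gamma_k>\overline N,\ \Gamma_{k+1}<2^\delta\overline N\}. \tag{25}$$

We may assume $\mathcal P_{out}\le2G_k(\overline N)$, since otherwise (10) is clear. Then $\mathcal P_{out}^{1/k}\le2e\overline N/k$.

If $\overline N\le1$, consider the event that exactly $k+1$ points lie below $2^\delta\overline N$, at least two of them above $\overline N$. Its probability is at least

$$e^{-2}(1-2^{-\delta})^2\frac{(2^\delta\overline N)^{k+1}}{(k+1)!}\ge c\,\frac{2^{k\delta}\overline N}{k}\,G_k(\overline N),$$

which gives (10).

If $\overline N>1$, put $\sigma=2^{\delta/2}$. The right side of (25) is at least

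$$\big(G_k(\sigma\overline N)-G_k(\overline N)\big)\big(1-e^{-(\sigma^2-\sigma)}\big).$$

The gamma distribution has a non-decreasing hazard rate, so $1-G_k(\sigma\overline N)\le(1-G_k(\overline N))^\sigma$. As $G_k(\overline N)\le1/2$, the first factor is at least $cG_k(\overline N)$. ∎

## VII. APPENDIX 2

We first collect the tools for Theorems 3 and 4. The median of $\Gamma_k$ is below $k$, so $G_k(k)\ge1/2$. For $\sigma>1$ and $t\le k/\sigma$, a change of variable in the gamma integral gives

$$G_k(\sigma t)\ge\sigma^ke^{-(\sigma-1)t}G_k(t)\ge e^{c_\sigma k}G_k(t), \tag{26}$$

where $c_\sigma=\ln\sigma-1+1/\sigma>0$.

With the gains and the later spacings fixed, every uncancelled power decreases in $\Gamma_k$. Therefore

$$p(x)\ge G_k(t)\Pr\{X_t>xt^\beta\},\qquad t>0. \tag{27}$$

We also use a form of the Hoffmann-Jørgensen inequality [14]:

$$\Pr\{X_t^{[y]}>js+(j-1)y\}\le\Pr\{X_t>s\}^j,\qquad j\ge1. \tag{28}$$

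Indeed, the process $u\mapsto X_u^{[y]}$ is at most $s+y$ when it first exceeds $s$. Its further increase up to time $t$ is, conditionally on the past, stochastically at most $X_t^{[y]}$. Induction gives (28).

*Lemma 1:* Let $k\to\infty$ and $\epsilon\to0$, with the fading distribution allowed to vary. For every fixed $\theta\in(0,1)$,

$$\liminf\ \Pr\{P_*>\theta Q_1\}/\epsilon>1.$$

In particular, $Q\ge(1-o(1))Q_1$.

*Proof:* Put $T=\Gamma_{k-1}$, $s=\theta^{-\delta}$ and $f(t)=E((g/Q_1)^\delta-t)^+$. Then $Ef(T)=\epsilon$ and $f(0)\le Ef(T)+ET\le k$.

Given $T$, the number of uncancelled powers above $\theta Q_1$ is Poisson with mean $sf(T/s)$. Choose $\eta>0$ and $s'>1$ such that $1-e^{-sv}\ge s'\min(v,\eta)$ for all $v\ge0$. It suffices to show that $A=E\min(f(T/s),\eta)$ is at least $(1-o(1))\epsilon$.

With $t_0=\inf\{t\ge0:f(t)\le\eta\}$, we have

$$\epsilon\le A+kG_{k-1}(t_0),\qquad A\ge\eta\,G_{k-1}(st_0).$$

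If $st_0\le k-1$, then $kG_{k-1}(t_0)=o(A)$ by (26). Otherwise $A\ge\eta/2$, which eventually exceeds $\epsilon$. ∎

*Proof of Theorem 3:* Take any sequence of parameters and fading distributions with $k,L\to\infty$. By scaling $g$, assume $M_\delta=1$. Note that $V\to\infty$, $V\le k$ and $\tau V=o(k)$.

*Step 1: the lower bound.* By Lemma 1, it suffices to prove $Q_2\le(1+o(1))Q$. For $v\ge1$, apply (27) and (5) with $x=Q$ and $t=\tau v^\delta\ge\tau$. This gives

$$\Pr\{X_\tau>vQ\tau^\beta\}\le e^{\tau v^\delta}v^{-k\delta}. \tag{29}$$

Let $Y=X_\tau^{[y]}/(Q\tau^\beta)$. Integrating (29),

$$E\min(Y,6V)^q\le1+6Vq\,e^{6\tau V}=e^{o(k)}.$$

By Lemma 1, the terms of $Y$ are eventually at most $2V$. So (28) and (29) give $\Pr\{Y>3jV\}\le(V/2)^{-qj}$, and

$$E[Y^q;\,Y>6V]\le\sum_{j\ge2}\big(3(j+1)V(V/2)^{-j}\big)^q\to0.$$

Hence $Q_2/Q=\|Y\|_q\le1+o(1)$.

*Step 2: weak nodes are negligible.* Since $\Lambda_1(x)=x^{-\delta}$, the powers of all nodes in decreasing order are distributed as $(\Gamma_j^{-\beta})_{j\ge1}$, whatever the fading. This invariance is well known; see, e.g., [15].

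Put $t=4ke^{-L/2}$. With probability $G_{2k}(t)\ge e^{-t}4^k\epsilon>\epsilon$, at least $2k$ powers exceed $t^{-\beta}$, and then $I>kt^{-\beta}$. Thus

$$Q\ge4^{-\beta}k^{1-\beta}e^{\beta L/2}. \tag{30}$$

Let $R_n$ be the total power of all nodes, cancelled or not, except the $n$ strongest. Put $u=e^{-L/3}$. Outside an event of probability at most $\sum_{j>n}(eu)^j\le e^{-nL/4}$, we have $\Gamma_j\ge uj$ for all $j>n$. This gives $R_n\le u^{-\beta}n^{1-\beta}/(\beta-1)$. Comparing with (30), for fixed $\gamma,\zeta>0$ we eventually have

$$\Pr\{R_{\lceil\zeta k\rceil}>\gamma Q\}\le\epsilon^{\zeta/4}. \tag{31}$$

*Step 3: lowering the threshold.* Fix $\gamma\in(0,1)$ and keep each node independently with probability $\gamma^\delta$. The residual interference of the thinned network is distributed as $\gamma I$.

Suppose that $I>2\gamma Q$ and $R_{4k}\le\gamma Q$. If the $4k$ strongest nodes and the $(k-1)$ nearest nodes are all kept, the residual interference of the thinned network exceeds $\gamma Q$. By (31), it follows that $\epsilon\ge\gamma^{5k\delta}(p(2\gamma Q)-\epsilon)$. Hence

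$$p(2\gamma Q)\le2\gamma^{-5k}\epsilon. \tag{32}$$

*Step 4: the upper bound.* Suppose that $\max(Q_1,Q_2)\le(1-4\eta)Q$ along a subsequence, for some $\eta\in(0,1/4)$. Put $x=(1-\eta)Q$ and $x_1=(1+\eta)Q_1$, so that $x\ge x_1+2\eta Q$.

Then $p(x)>\epsilon$, whereas $\Pr\{P_*>x_1\}\le(1+\eta)^{-\delta}\epsilon$ by (14). We obtain a contradiction by proving

$$\int\chi(t)\,dG_k(t)=o(\epsilon),\qquad \chi(t)=\Pr\{I>x,\ P_*\le x_1\mid\Gamma_k=t\}.$$

The range $t\le\tau/2$ contributes at most $2^{-k}\epsilon$.

Next, (28) and (27) give

$$\chi(t)\le\Pr\{X_t>\eta Qt^\beta\}^2\le p(\eta Q)^2/G_k(t)^2.$$

By (32) and (5), the range $t>K\tau$ therefore contributes at most

$$\frac{p(\eta Q)^2}{G_k(K\tau)}\le4(2/\eta)^{10k}e^{K\tau}K^{-k}\epsilon.$$

This is $o(\epsilon)$ for $K=2(2/\eta)^{10}$.

Finally, let $\tau/2<t\le K\tau$. Eventually $x_1t^\beta\le y$, so $\chi(t)\le\Pr\{X_{K\tau}^{[y]}>xt^\beta\}$. Let $n=\lceil\zeta k\rceil$. The terms of $(K\tau)^{-\beta}S_{K\tau}$ are distributed as a subset of the powers of the whole network. By (31), the terms of $S_{K\tau}$ other than the $n$ largest add up to at most $\eta Qt^\beta$, except with probability $\epsilon^{\zeta/4}$.

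Keeping each term of $S_{K\tau}$ with probability $1/K$ turns $X_{K\tau}^{[y]}$ into a copy of $X_\tau^{[y]}$. The $n$ largest terms are all kept with probability $K^{-n}$. Therefore

$$\chi(t)-\epsilon^{\zeta/4}\le K^n\Pr\{X_\tau^{[y]}>(1-2\eta)Qt^\beta\}\le2^\beta K^n(1-2\eta)^q(\tau/t)^k.$$

The last step uses Markov's inequality, $Q_2\le(1-2\eta)^2Q$ and $0\le\beta q-k<\beta$.

Since $dG_k(t)\le k\epsilon(t/\tau)^k\,dt/t$, this range contributes at most

$$\epsilon\Big[K^k\epsilon^{\zeta/4}+2^\beta k\ln(2K)\,K^n(1-2\eta)^q\Big].$$

The first term in brackets tends to zero because $L\to\infty$. The second does so if $\zeta$ is fixed with $K^\zeta(1-2\eta)^\delta<1$. ∎

## VIII. APPENDIX 3

*Proof of Corollary 1:* Bounded $k$ is covered by Theorem 2, so let $k\to\infty$. By (5), $Q_1\le\tau^{-\beta}\|g\|_{k\delta}$. For $X\ge0$ and $r,\theta>0$, we have the elementary bound

$$\|X\|_r\le\frac r{e\theta}\big(Ee^{\theta X}\big)^{1/r}. \tag{33}$$

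(a) By (5), eventually $Q_1\ge(2\tau)^{-\beta}$. Hence $y\ge1$, no term is clipped, and Theorem 3 gives $Q\sim\tau^{-\beta}\|1+S_\tau\|_q$.

Let $\Phi(a)=\max_{j\ge0}(1+j)e^{-aj}$, over integers $j$. The maximum is attained at some $j\le1/a$, and $\Phi(a)\ge1/(ea)$. The first fact implies

$$\Phi(a)\le\Phi((1-\eta)a)\le e^{\eta/(1-\eta)}\Phi(a),\qquad 0<\eta<1. \tag{34}$$

It is thus enough to prove $\|1+S_\tau\|_q\sim\Phi(L/q)$.

Take a maximizing $j\le q/L$. The probability of exactly $j$ points $v_i$ in $(1,1+\eta)$ is $e^{-\eta\tau}(\eta\tau)^j/j!$. It is at least $e^{-\eta\tau-jL}$ once $\eta L\ge e$. Hence

$$\|1+S_\tau\|_q\ge(1-o(1))(1+\eta)^{-\beta}\Phi(L/q).$$

Conversely, $S_\tau\le N+S'$, where $N$ counts the points $v_i\le L$ and $S'$ is the contribution of the other points. We have $\ln Ee^{L^\beta S'}=O(\tau L)=o(k)$. So (33) gives $\|S'\|_q=O(qL^{-\beta})=o(\Phi(L/q))$. Moreover,

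$$E(1+N)^q\le\Phi\big((1-\eta)L/q\big)^q\,Ee^{(1-\eta)LN},\qquad \ln Ee^{(1-\eta)LN}\le kLe^{-\eta L}=o(k).$$

Now use (34) and let $\eta\to0$.

(b) Put $z=k\delta/\theta_0$. For $\theta<\theta_0$, we have $\ln Ee^{\theta X_\tau}=O(1+\tau)=o(k)$. By (33), both $\|g\|_{k\delta}$ and $\|X_\tau\|_q$ are at most $(1+o(1))z/e$. Theorem 3 then gives $Q\le(1+o(1))\tau^{-\beta}z/e$.

On the other hand, $\Pr\{g>z\}=e^{-k\delta+o(k)}$, so $\|g\|_{k\delta}\sim z/e$. Applying (27) with $t=(1+\eta)e^\delta\tau$ gives $Q\ge zt^{-\beta}$ eventually. Let $\eta\to0$. ∎

## IX. APPENDIX 4

*Proof of Theorem 4(a):* We adapt the comparison of quantiles with truncated moments that Hitczenko and Montgomery-Smith [16] use for independent sums. Put $\ell=\ln(1/\epsilon)$ and $u=e^{-L-1}/3$.

By (5) and (14), each of the events $\Gamma_k<uk$ and $P_*>3^\beta Q_1$ has probability at most $\epsilon/3$. Given $\Gamma_k\ge uk$, the sum $\sum_{i\ge k}\min(P_i,3^\beta Q_1)$ is stochastically at most $(uk)^{-\beta}X_k^{[y]}$. Markov's inequality gives $Q\le e^2(uk)^{-\beta}\|X_k^{[y]}\|_\ell$.

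Conversely, $\Pr\{X_k>Qk^\beta\}\le2\epsilon$ by (27), and eventually $y\le2Qk^\beta$ by Lemma 1. By (28),

$$E\Big(\frac{X_k^{[y]}}{3Qk^\beta}\Big)^\ell\le\sum_{j\ge0}(j+1)^\ell(2\epsilon)^j\le\sum_{j\ge0}\big(2(2/e)^\ell\big)^j\le2.$$

*Proof of (b):* The variable $S_1$ is unbounded and has an exponential moment. Hence $\Psi^*$ is finite and convex, vanishes up to $\mu$, and increases strictly to infinity beyond $\mu$.

Put $h(u)=u-1-\ln u$. Since $h(u)\to\infty$ as $u\to0$, the minimum in (19) is attained. Also, $J$ is continuous and unbounded, and it vanishes exactly for $z\le\mu$.

To see that $J$ is strictly increasing, let $\mu\le z'<z$ and let $u$ be optimal for $z$. If $zu^{\beta-1}>\mu$, the same $u$ gives a smaller value for $z'$. Otherwise, choose $u'\in(u,1]$ with $z'u'^{\,\beta-1}=zu^{\beta-1}$, and use $h(u')<h(u)$.

Let $n=k-1$. Given $\Gamma_n=t$, $I$ is distributed as $t^{-\beta}S_t$. The density of $\Gamma_n/n$ is at most $nu^{-1}e^{-nh(u)}$. The expression minimized in (19) increases for $u\ge1$, so the Chernoff bound gives

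$$p(zn^{1-\beta})\le n\int_0^\infty e^{-n[h(u)+u\Psi^*(zu^{\beta-1})]}\frac{du}u\le en\,e^{-(n-1)J(z)}.$$

As in (27), $p(zn^{1-\beta})\ge G_n(nu)\Pr\{S_{nu}>znu^\beta\}$. Cramér's theorem [17] gives $n^{-1}\ln G_n(nu)\to-h(u)$ for $u\le1$, and $t^{-1}\ln\Pr\{S_t>st\}\to-\Psi^*(s)$. Therefore

$$n^{-1}\ln p(zn^{1-\beta})\to-J(z).$$

In addition, $p(zn^{1-\beta})\to1$ for $z<\mu$ by the law of large numbers. These two limits imply (21) along every subsequence on which $L$ converges, and hence in general.

*Proof of (c):* Bounded $k$ is covered by (15), so let $k\to\infty$, with $L$ arbitrary.

*Lower bound.* Both $P_*$ and $I-P_*$ increase with the gains and decrease with the spacings of $(\Gamma_i)$. Harris's inequality states that increasing events of independent variables are positively correlated. Thus, for $\theta<1$,

$$p\big(\theta(Q_1+\mu k^{1-\beta})\big)\ge\Pr\{P_*>\theta Q_1\}\,\Pr\{I-P_*>\theta\mu k^{1-\beta}\}.$$

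Since $\mu<\infty$, we have $X_t/t\to\mu$, and the largest term of $X_t$ is $o(t)$. The last factor therefore tends to 1, and Lemma 1 gives the lower bound in (22).

*A conditional estimate.* The mean number of terms of $X_t$ exceeding $y$ is

$$\pi_t(y)=e^{-H(y)}+t\int_1^\infty e^{-H(yv^\beta)}dv.$$

We claim that, for fixed $A$ and $\eta\in(0,1/2)$, as $y\to\infty$ uniformly in $t\le Ay$,

$$\Pr\{X_t^{[y]}>(1+3\eta)y+\mu t\}=o(\pi_t(y)). \tag{35}$$

We use the truncated Chernoff method of Fuk and Nagaev [18].

First, the integral in $\pi_t(y)$ is $e^{-(1+o(1))H(y)}$. It is at least $\zeta e^{-H((1+\zeta)^\beta y)}$ for every $\zeta>0$. The matching upper bound follows from $H(x)\sim\alpha\ln x$ if $\alpha<\infty$. If $\alpha=\infty$, it follows from $H(yv^\beta)\ge(1-\zeta)H(y)+2\ln v$, valid for large $y$. Hence

$$B:=-\ln\pi_t(y)=(1+o(1))H(y)-\ln(1+t), \tag{36}$$

and $(1-1/\alpha-o(1))H(y)\le B\le H(y)$.

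Take $\theta=(1-\eta)B/y$, which tends to zero. We have

$$\ln Ee^{\theta X_t^{[y]}}\le\theta\int_0^ye^{\theta z}\pi_t(z)\,dz.$$

Fix $\kappa'\in(\kappa,1)$. Potter's bound [19] states that $H(y)/H(z)\le2(y/z)^{\kappa'}$ for $y\ge z\ge z_0$. It gives $\theta z\le2\zeta^{1-\kappa'}H(z)$ for $z_0\le z\le\zeta y$. For small fixed $\zeta$, the function $e^{\theta z}\pi_1(z)$ on $[0,\zeta y]$ thus has an integrable majorant independent of $y$ and $t$.

Now $\pi_t\le(1+t)\pi_1$ and $\int_0^\infty\pi_t=M_1+\mu t$. By dominated convergence, the integral over $[0,\zeta y]$ is at most $\mu t+o(y)$.

For $z=sy$ with $\zeta\le s\le1$, (36) gives $-\ln\pi_t(z)=(s^\kappa+o(1))B$ uniformly. If $\kappa=0$, this is because $H(z)\sim H(y)$. If $\kappa>0$, it is because $\ln(1+t)=o(H(y))$. Since $s^\kappa\ge s$, we get $e^{\theta z}\pi_t(z)\le e^{-\eta\zeta B/2}\to0$. So this range contributes $o(y)$.

The Chernoff bound for (35) is therefore $\exp\{-(1-\eta)(1+3\eta-o(1))B\}=o(e^{-B})$, as claimed.

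*Upper bound.* Define $t_1\le k$ by $G_k(t_1)=\epsilon/k$, and put $x_1=(1+\eta)Q_1+\eta k^{1-\beta}$. We claim that

$$\liminf\ x_1t_1^\beta/k>0,\qquad t_1^{1-\beta}\le(1+o(1))k^{1-\beta}+o(Q_1). \tag{37}$$

This is clear if $t_1/k\to1$. Passing to a subsequence, we may otherwise assume $t_1\le k/\sigma$ for a fixed $\sigma>1$. For every fixed $A$, (26) and $H(Ak)=o(k)$ then give

$$\Lambda_k\big(Ak(\sigma t_1)^{-\beta}\big)\ge G_k(\sigma t_1)\,e^{-H(Ak)}>\epsilon.$$

Hence $Q_1t_1^\beta/k\to\infty$, which implies (37).

By (37), estimate (35) applies with $y=x_1t^\beta$, uniformly in $t\ge t_1$. Average it over $t=\Gamma_k$, and use $E\pi_{\Gamma_k}(x_1\Gamma_k^\beta)=\Lambda_k(x_1)$. Adding the probabilities of $\Gamma_k<t_1$ and $P_*>x_1$ gives

$$p\big((1+3\eta)x_1+\mu t_1^{1-\beta}\big)\le\epsilon/k+(1+o(1))\Lambda_k(x_1).$$

By (14), the right side is eventually below $\epsilon$. Apply (37) and let $\eta\to0$ to obtain (22). ∎
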